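\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\tP}{\widetilde{\mathbf{P}}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{\textsc{Travelling waves of branching Markov additive processes: a classification without moment conditions}}
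\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the FKPP system of a supercritical irreducible multitype branching L\'evy process with two-sided jumps and possibly non-local branching. Assuming only that the number of children has finite mean, we determine the speeds at which monotone travelling waves exist. Above the minimal speed, and at the minimal speed when its variational formula is attained, the wave is unique up to translation. There is at most one exceptional lattice speed, at which we describe all waves.

The tail of the wave is governed by one integral test, which contains the $L\log L$ and $L\log^2L$ conditions and also covers spines of infinite variance. In particular, the $L\log^2L$ condition is necessary for the critical derivative martingale to have a non-trivial limit. This settles two conjectures of Liang, Ren, Shi and Yang (2025), one of them after a necessary correction.
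\end{abstract}

\section{Introduction}

\subsection{A motivating question: which hypotheses do travelling waves need?}
Liang, Ren, Shi and Yang \cite{LRSY} introduced branching Markov additive processes (MAPs) to treat multitype particle systems whose motion depends on the type, such as on-off branching Brownian motion. Their Theorem~1.8 constructs travelling waves from the additive and derivative martingales and proves that these waves are unique. It rests on three hypotheses:
\begin{itemize}
\item the formula for the minimal speed is attained in the interior of the domain of the Laplace exponent;
\item the offspring laws satisfy an $L\log L$ condition, or an $L\log^2L$ condition at the minimal speed;
\item for uniqueness, there are no positive jumps.
\end{itemize}
In \cite[Section~1.6]{LRSY} they predict that the third hypothesis is redundant, and that the $L\log^2L$ condition is necessary for the derivative martingale limit to be non-trivial.

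We remove all three hypotheses from the existence and uniqueness theorem, apart from two degenerate situations in which uniqueness can actually fail. The moment conditions turn out to decide only the size of the tail of the wave.

\subsection{Branching MAPs with non-local branching}
Let $\cI=\{1,\dots,\mathtt d\}$. Particles evolve independently by the following rules.
\begin{itemize}
\item (Movement) A particle of type $i$ follows a real L\'evy process $\chi_i$, possibly constant, with generator $\mathcal A_i$. Put $\phi_i(\alpha)=\log \EE e^{-\alpha\chi_i(1)}\in(-\infty,\infty]$.
\item (Replacement) At rate $r_i\in(0,\infty)$ it is replaced by $N\ge0$ children. The $k$th child has type $j_k$ and is displaced by $z_k$ from its parent. We write $\EE_i$ for expectation over this family and assume $\EE_iN<\infty$.
\end{itemize}
The model of \cite{LRSY}, which we call the \emph{local model}, has only two kinds of replacement. At rate $\beta_i$ there are $k$ children with probability $\mu_i(k)$, all of type $i$ and not displaced. At rate $q_{ij}$ there is a single child, of type $j\neq i$, with a random displacement.

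Let $\cN_t$ be the finite set of particles alive at time $t$, with positions $X_u(t)$ and types $J_u(t)$. Let $\bP_{x,i}$ be the law of the system started from one particle at $(x,i)$. Write $\mathscr S$ for the survival event and $p_i=\bP_{x,i}(\mathscr S)$. For $\alpha\ge0$ set
\[
\cM(\alpha)_{ij}=(\phi_i(\alpha)-r_i)\ind{i=j}+r_i\,\EE_i\sum_{k\le N}e^{-\alpha z_k}\ind{j_k=j}.
\]
If all entries are finite, let $\lambda(\alpha)$ be the Perron--Frobenius (PF) eigenvalue of $\cM(\alpha)$. Otherwise put $\lambda(\alpha)=\infty$. Our only standing assumption is
\begin{equation}\tag{A}
\cM(0)\text{ is irreducible and }\lambda(0)>0.
\end{equation}
The positive right and left PF eigenvectors $V(\alpha)$ and $Y(\alpha)$ are normalized by $\sum_iV_i=\sum_iY_iV_i=1$.

We use the following standard facts. The matrix $\big(\bE_{0,i}\sum_{u\in\cN_t}e^{-\alpha X_u(t)}\ind{J_u(t)=j}\big)_{i,j}$ equals $e^{t\cM(\alpha)}$ if $\lambda(\alpha)<\infty$, and has an infinite entry otherwise (compare \cite[Theorem~1.3]{LRSY}). The function $\lambda$ is convex \cite{Kingman}. If $\lambda(\alpha)<\infty$, then $\lambda,V,Y$ are continuous on $[0,\alpha]$ and analytic on $(0,\alpha)$.

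The FKPP system of the model is
\begin{equation}\label{FKPP}
\partial_t\mathbf u(t,x,i)=\mathcal A_i\mathbf u(t,x,i)+r_i\Big(\EE_i\prod_{k\le N}\mathbf u(t,x+z_k,j_k)-\mathbf u(t,x,i)\Big).
\end{equation}
As in \cite{LRSY}, solutions take values in $[0,1]$ and are understood in the mild sense. Since $\EE_iN<\infty$, the nonlinearity is Lipschitz in the supremum norm, so Gronwall's lemma gives uniqueness for the Cauchy problem. Conditioning on the first replacement identifies the solution as $\bE_{x,i}\prod_{u\in\cN_t}\mathbf u(0,X_u(t),J_u(t))$; compare \cite[Proposition~4.1]{LRSY}.

\begin{definition}[Travelling waves]
A travelling wave with speed $\rho\in\RR$ is a function $\Phi\colon\RR\times\cI\to[0,1]$, non-decreasing in $x$, with $\Phi(-\infty,i)=1-p_i$ and $\Phi(+\infty,i)=1$, such that $\Phi(x-\rho t,i)$ solves \eqref{FKPP}.
\end{definition}

\subsection{Main results}
Put
\[
\rho^*=\inf_{\alpha>0}\frac{\lambda(\alpha)}{\alpha},
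\]
which may be $+\infty$. Call a speed $\rho$ \emph{proper} if $\lambda(\alpha)=\rho\alpha$ has a positive root, and let $\theta=\theta(\rho)$ be the smallest one. Every $\rho>\rho^*$ is proper, and $\rho^*$ is proper exactly when the infimum is attained.

Let $G=G_\rho$ be the closed subgroup of $\RR$ generated by the supports of the measures
\[
\bE_{0,1}\sum_{u\in\cN_t}\ind{J_u(t)=1}\,\delta_{X_u(t)+\rho t},\qquad t>0.
\]
Call $\rho$ \emph{lattice} if $G\ne\RR$. By Lemma~\ref{lem:lattice}, at most one speed is lattice. If that speed is proper, then $G=a\mathbb Z$ with $a>0$, and there are offsets $\gamma_i$ such that, for each $t$,
\begin{equation}\label{offset}
X_u(t)+\rho t-\gamma_{J_u(t)}\in x-\gamma_i+G\quad\text{for all }u\in\cN_t,\qquad\bP_{x,i}\text{-a.s.}
\end{equation}

\begin{theorem}[Existence and uniqueness of travelling waves]\label{thm:TW}
Assume \textup{(A)}.
\begin{enumerate}
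\item[(i)] A travelling wave with speed $\rho$ exists if and only if $\rho\ge\rho^*$.
\item[(ii)] For each proper $\rho$ there is a continuous wave $\Phi_\rho$ with the following property. The limit
\[
\cW=\lim_{t\to\infty}\sum_{u\in\cN_t}\big(1-\Phi_\rho(X_u(t)+\rho t,J_u(t))\big)
\]
exists and is finite $\bP_{0,i}$-a.s., $\{\cW>0\}=\mathscr S$ a.s., and $\Phi_\rho(x,i)=\bE_{0,i}\exp(-e^{-\theta x}\cW)$.
\item[(iii)] If $\rho$ is proper and not lattice, the waves with speed $\rho$ are exactly the translates of $\Phi_\rho$. If $\rho$ is proper and lattice, they are exactly the functions $\Phi_\rho(x+c(x-\gamma_i),i)$, where $c\colon\RR\to\RR$ is $a$-periodic and $x\mapsto x+c(x)$ is non-decreasing.
\end{enumerate}
\end{theorem}

Section~\ref{sec:examples} shows that uniqueness can fail at a critical speed that is not proper, so this restriction cannot be dropped.

To describe the tail, fix a proper $\rho$ and write
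\[
1-\Phi_\rho(x,i)=V_i(\theta)e^{-\theta x}L(x,i),\qquad \Omega(s)=\lambda(\theta-s)-\rho(\theta-s),\quad 0\le s\le\theta.
\]
The function $\Omega$ is convex, vanishes at $0$ and is positive on $(0,\theta]$. Define the non-decreasing function
\[
H(x)=\frac{1}{x\,\Omega(1/x)}\quad(x\ge2/\theta),\qquad H(x)=H(2/\theta)\quad(x<2/\theta).
\]
Put $\Xi(\alpha)=\ind{N\ge2}\sum_{k\le N}e^{-\alpha z_k}$ and $\Xi=\Xi(\theta)$, and consider the conditions
\begin{gather}
\EE_i\big[\Xi\,(\log^+\Xi)\,H(\log^+\Xi)\big]<\infty\quad\text{for all }i,\tag{M}\\
\EE_i\,\Xi(\theta+\delta)<\infty\quad\text{for all $i$ and some }\delta>0.\tag{B}
\end{gather}
Condition (B) always holds in the local model, where $\Xi(\alpha)=N\ind{N\ge2}$. It also holds whenever $\lambda$ is finite beyond $\theta$.

\begin{theorem}[Tail of the wave]\label{thm:tail}
Assume \textup{(A)} and let $\rho$ be proper. As $x\to\infty$, the following hold.
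\begin{enumerate}
\item[(i)] $L(x+y,j)/L(x,i)\to1$, locally uniformly in $y\in\RR$.
\item[(ii)] Under \textup{(M)}, $L(x,i)/H(x)$ stays between two positive constants. If moreover $\Omega$ is regularly varying at $0$, this ratio converges to a constant independent of $i$.
\item[(iii)] If \textup{(M)} fails and \textup{(B)} holds, then $L(x,i)/H(x)\to\infty$.
\end{enumerate}
\end{theorem}

In the local model, (M) says that $\sum_{k\ \mathrm{large}}k\mu_i(k)/\Omega(1/\log k)<\infty$ whenever $\beta_i>0$. This is the $L\log L$ condition if $\Omega(s)\sim cs$, and the $L\log^2L$ condition if $\Omega(s)\sim cs^2$.

\begin{corollary}[Derivative martingale]\label{cor}
Assume \textup{(A)}, let $\rho$ be proper, and write $S_u(t)=X_u(t)+\rho t$.
\begin{enumerate}
\item[(i)] If \textup{(B)} holds and $\Omega$ is regularly varying at $0$, then $\sum_{u\in\cN_t}V_{J_u(t)}(\theta)H(S_u(t))e^{-\theta S_u(t)}$ converges $\bP_{0,i}$-a.s. The limit is a positive constant times $\cW$ under \textup{(M)}, and is $0$ otherwise.
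\item[(ii)] Suppose that $\rho=\rho^*$ and that $\lambda$ is finite beyond $\theta$. Then the derivative martingale
\[
Z(t)=\sum_{u\in\cN_t}e^{-\theta S_u(t)}\big(V_{J_u(t)}(\theta)S_u(t)-V'_{J_u(t)}(\theta)\big)
\]
converges a.s. If $\EE_j[\Xi(\log^+\Xi)^2]<\infty$ for all $j$, the limit is a.s.\ positive on $\mathscr S$. Otherwise it is a.s.\ zero.
\end{enumerate}
\end{corollary}

In the local model, the criterion in (ii) reads $\sum_kk(\log k)^2\mu_j(k)<\infty$ whenever $\beta_j>0$, as conjectured in \cite{LRSY}.

\subsection{Related works}
For one type, travelling waves are solutions of the functional equation of the smoothing transform. Durrett and Liggett \cite{DL} found the periodic solutions of the lattice case and introduced the use of a Poisson equation for an associated random walk. Liu \cite{Liu} proved existence under weak assumptions. Biggins and Kyprianou \cite{BK97,BK05} derived uniqueness from multiplicative martingales and slow variation. The closest result to Theorem~\ref{thm:TW} is the classification of monotone solutions by Alsmeyer, Biggins and Meiners \cite{ABM}; see also \cite{AM}. For $\mathtt d=1$, parts (ii) and (iii) are essentially contained in \cite{ABM}, and we claim no novelty there.

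For several types, \cite{KS} treats branching random walks under an $L\log L$ condition and within a restricted class of solutions. The paper \cite{RY} treats branching Brownian motion under logarithmic moment conditions. Matrix weights are studied, under further moment assumptions, in \cite{Men,KM,GMX}. For branching MAPs, we know of no result beyond \cite{LRSY}. On the analytic side, see \cite{CC,CDM,Yag} for scalar non-local equations.

For one type and finite variance, the sharp criterion for the derivative martingale is due to \cite{YR,Aid,Chen,MS}. For a stable spine, Boutaud and Maillard \cite{BM} prove a sufficient condition of $L\log^\kappa L$ type and state their belief that it is optimal. To our knowledge, the general test (M) is new even for one type.

Several of our tools are borrowed. The telescoping identity \eqref{tele} and the passage from slow variation to the limit $\cW$ come from \cite{BK97,BK05,ABM}. Existence by approximation, non-existence by exponential tilting, and the Laplace transform of the wave equation (as in \cite{CC}) are classical. The two new steps are the comparison principle of Proposition~\ref{prop:compare} and the estimates of Section~\ref{sec:tail}. They replace laws of large numbers on stopping lines and perpetual integrals of conditioned MAPs.

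\subsection{Examples}\label{sec:examples}
\paragraph{Brownian and spectrally negative models.}
At a lattice speed, each $\chi_i(t)+\rho t$ takes its values in $G$, so it is a driftless compound Poisson process. A Gaussian component in one type therefore excludes lattice speeds. In particular, a supercritical on-off branching Brownian motion has a unique wave at each $\rho\ge\rho^*$, for every offspring law with finite mean. If no jump is positive, then at a lattice speed $X_u(t)+\rho t$ can only decrease, so that speed is not proper. Thus Theorem~\ref{thm:TW} contains the uniqueness statement of \cite{LRSY}.

\paragraph{A lattice speed.}
Take one type, with jumps $+1$ at rate $4$, jumps $-1$ at rate $1$, and binary branching at rate $1/2$. Then $\lambda(\log2)<0$, so $\rho=0$ is proper, and $G=\mathbb Z$. Both $\Phi_0(x)$ and $\Phi_0(\lfloor x\rfloor)$ are waves. Every hypothesis of \cite[Theorem~1.8]{LRSY} holds except spectral negativity, so that hypothesis cannot simply be deleted.

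\paragraph{A critical speed that is not proper.}
Take two motionless types. Each particle splits locally in two at rate $2$, and changes type at rate $1$ with a jump $U$ uniform on $[1,2]$. Then $\lambda(\alpha)=1+\EE e^{-\alpha U}$, so $\rho^*=0$ is neither proper nor lattice. For $|b|<1$, let $\Phi^b(x,i)$ be the $\bP_{x,i}$-probability that, at all large times, no particle of type $1$ lies in $(-\infty,0]$ and none of type $2$ lies in $(-\infty,b]$.

The particles that never jump form a supercritical birth and death process. Hence $\Phi^b(x,1)<1$ if and only if $x\le0$, and $\Phi^b(x,2)<1$ if and only if $x\le b$. By the branching property and Lemma~\ref{lem:const}, each $\Phi^b$ is a wave with speed $0$. No two of them are translates. For non-uniqueness of standing waves in scalar equations, see \cite{CDM}.

\paragraph{A spine of infinite variance.}
Take one type and local branching. Let the motion be compound Poisson with L\'evy measure $e^{y}|y|^{-1-\kappa}\ind{y<-1}\dd y$, where $1<\kappa<2$. Choose the branching rate so that $\lambda(1)=\lambda'(1-)$. At $\rho=\rho^*$ we then have $\theta=1$ and
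\[
\Omega(s)=\int_1^\infty(e^{-sy}-1+sy)y^{-1-\kappa}\dd y\sim cs^\kappa.
\]
So $1-\Phi_{\rho^*}(x)\sim c'x^{\kappa-1}e^{-x}$ if and only if $\sum_kk(\log k)^\kappa\mu(k)<\infty$. By Corollary~\ref{cor}(i), the same condition is necessary and sufficient for the quantity studied in \cite{BM} to have a non-zero limit.

\subsection{Perspectives and further questions}
We do not classify the waves at a critical speed that is not proper, nor do we consider non-monotone waves. Infinite branching rates, infinitely many types and the law of the leftmost particle, all raised in \cite[Section~1.6]{LRSY}, are not treated here.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} introduces the moving frame and the spine. Section~\ref{sec:exist} proves Theorem~\ref{thm:TW}(i). Section~\ref{sec:unique} proves the rest of that theorem and Theorem~\ref{thm:tail}(i). Section~\ref{sec:tail} contains the integral test and the proof of Corollary~\ref{cor}.

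\section{The moving frame and the spine}\label{sec:prelim}
Positive constants $c,C$ may change from line to line and may depend on the model, the speed and the wave. We write $f\asymp g$ for $cg\le f\le Cg$.

\subsection{Preliminaries on the moving frame}
Fix $\rho$, and put $\Lambda(\alpha)=\lambda(\alpha)-\rho\alpha$, $S_u(t)=X_u(t)+\rho t$ and $\xi_u(t)=(S_u(t),J_u(t))$. For $\bx=(x,i)$ and Borel functions $0\le w\le1$ and $f\ge0$, let
\[
T_tw(\bx)=1-\bE_\bx\prod_{u\in\cN_t}(1-w(\xi_u(t))),\qquad M_tf(\bx)=\bE_\bx\sum_{u\in\cN_t}f(\xi_u(t)).
\]
The map $T_t$ preserves order, and $T_tw\le M_tw$. If $\lambda(\alpha)<\infty$, the function $\se_\alpha(x,i)=V_i(\alpha)e^{-\alpha x}$ satisfies $M_t\se_\alpha=e^{t\Lambda(\alpha)}\se_\alpha$.

We call $w$ a \emph{fixed point} if $T_tw=w$ for all $t$, and a \emph{front} if $1-w$ is a wave with speed $\rho$. Thus fronts are the non-increasing fixed points with limits $p=(p_i)$ at $-\infty$ and $0$ at $+\infty$.

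For $a_k\in[0,1]$ with sum $\Sigma$, we have
\begin{equation}\label{elem}
(\Sigma-1)^+\le\Sigma-1+\prod_k(1-a_k)\le\min\Big(\Sigma,\sum_{k<l}a_ka_l\Big)\le\Sigma\min(1,\Sigma).
\end{equation}
Define the non-negative remainder
\[
R(w)(x,i)=r_i\,\EE_i\Big[\sum_kw(x+z_k,j_k)-1+\prod_k(1-w(x+z_k,j_k))\Big].
\]
Conditioning on the first replacement shows that $T_tw$ satisfies the same linear integral equation as $M_tw$, with the additional source term $-R(T_tw)$. Variation of constants gives
\begin{equation}\label{duhamel}
T_tw=M_tw-\int_0^tM_{t-s}R(T_sw)\,\dd s.
\end{equation}
Ordering $\cN_1$ lexicographically and telescoping the product, we also get
\begin{equation}\label{tele}
T_1w(\bx)=\bE_\bx\sum_{u\in\cN_1}w(\xi_u(1))\prod_{v\in\cN_1,\,v<u}(1-w(\xi_v(1))).
\end{equation}

\begin{lemma}\label{lem:const}
A fixed point that is non-increasing in $x$ is $0$, $p$, or a front.
\end{lemma}
\begin{proof}
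By dominated convergence, its limits at $\pm\infty$ are fixed points that do not depend on $x$. The type counts at integer times form a positively regular, non-singular, supercritical Galton--Watson process. The generating function of such a process has exactly two fixed points in $[0,1]^{\mathtt d}$, namely $1$ and $1-p$, and all $p_i$ are positive \cite[Section~II.7]{Harris}.
\end{proof}

\begin{lemma}\label{lem:lattice}
At most one speed is lattice. For every speed there are offsets satisfying \eqref{offset}. If $\rho$ is proper, then $G\ne\{0\}$.
\end{lemma}
\begin{proof}
Let $D_{ij}(t)$ be the support of $M_t((0,i),\cdot\times\{j\})$, which is non-empty for $t>0$. Changing $\rho$ to $\rho'$ shifts $D_{11}(t)$ by $(\rho'-\rho)t$. Hence $(\rho'-\rho)t\in G_{\rho'}-G_\rho$ for all $t>0$. If both groups are countable, this forces $\rho=\rho'$.

Pick $\gamma_j\in D_{1j}(1)$ and $\gamma_j'\in D_{j1}(1)$. For $y\in D_{ij}(t)$, concatenating lines of descent shows that $\gamma_i+y+\gamma'_j$ and $\gamma_j+\gamma'_j$ belong to $G$. This gives \eqref{offset}. If $G=\{0\}$, then by \eqref{offset} the mean matrices in the moving frame are conjugate for all $\alpha$. So $\Lambda\equiv\lambda(0)>0$, and $\rho$ is not proper.
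\end{proof}

\subsection{The spine at integer times}
Let $\rho$ be proper. Then $P_t(\bx,\dd\bx')=M_t(\bx,\dd\bx')\se_\theta(\bx')/\se_\theta(\bx)$ is a Markov kernel that commutes with translations. Let $\xi_n=(S_n,\Theta_n)$ be the chain with kernel $P_1$, and $\tP_\bx$ its law. The functions $f_s=\se_{\theta-s}/\se_\theta\asymp e^{sx}$ satisfy
\begin{equation}\label{eigen}
P_1f_s=e^{\Omega(s)}f_s,\qquad0\le s\le\theta.
\end{equation}
Put $\tau_z=\inf\{n\ge0:S_n\ge z\}$ and $\nu=\inf\{n\ge1:\Theta_n=1\}$. Under $\tP=\tP_{0,1}$, write $\Delta=S_\nu$ and $F(s)=\tE e^{s\Delta}-1$.

\begin{lemma}\label{lem:spine}
\begin{enumerate}
\item[(i)] There is $\varepsilon_0\in(0,\theta/2]$ such that $\tE\big[\nu\sum_{n\le\nu}e^{\varepsilon_0S_n^+}\big]<\infty$.
\item[(ii)] As $s\downarrow0$, $F(s)\sim\tE[\nu]\,\Omega(s)$. For $0<s\le\theta/2$, we have $\Omega(s)\ge cs^2$ and $\Omega(2s)\le C\Omega(s)$.
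\item[(iii)] For all $x\le z$ and $i$, $\tau_z$ is $\tP_{x,i}$-a.s.\ finite and $\tE_{x,i}\,e^{\theta(S_{\tau_z}-z)}\le C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Cauchy--Schwarz and \eqref{eigen},
\[
\tE[\nu e^{sS_n^+};\nu\ge n]\le\tE[\nu^2;\nu\ge n]^{1/2}(1+Ce^{n\Omega(2s)})^{1/2}.
\]
This is summable for small $s$, because $\nu$ has a geometric tail and $\Omega(0+)=0$.

(ii) After tilting $P_1$ by $f_s$, the type is still a finite irreducible Markov chain, so it returns to $1$. This says that $\tE e^{s\Delta-\nu\Omega(s)}=1$. Hence $F(s)=\tE[e^{s\Delta}(1-e^{-\nu\Omega(s)})]$, and the equivalence follows from (i) by dominated convergence. In particular $F(s)>0$ for small $s$. So $\Delta$ is not a.s.\ zero, and monotone convergence gives $\tE\Delta=\lim_{s\downarrow0}F(s)/s\in[0,\infty)$.

Now $F(s)=s\tE\Delta+\tE B(s\Delta)$ with $B(y)=e^y-1-y$. Fatou's lemma gives $F(s)\ge cs^2$ for small $s$. Moreover $B(2y)\le4B(y)$ for $y\le0$, and $\tE[B(2s\Delta);\Delta>0]=O(s^2)$ by (i). So $F(2s)\le CF(s)$ for small $s$. Both bounds pass to $\Omega$, and they extend to $(0,\theta/2]$ by continuity.

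(iii) The successive visits to type $1$ form a non-zero random walk with non-negative mean. Hence $\limsup S_n=\infty$. Take $z=0$, and write $\tau=\tau_0$, $f=f_\theta$ and $\Gamma_n=\tE_{x,i}\sum_{k<\tau\wedge n}f(\xi_k)<\infty$. By \eqref{eigen},
\[
\tE_{x,i}f(\xi_{\tau\wedge n})=f(x,i)+(e^{\lambda(0)}-1)\Gamma_n.
\]
For $D>0$, either $S_{\tau\wedge n}\le D$ or the last step exceeds $D$. So the left side is at most $Ce^{\theta D}+\epsilon(D)\Gamma_n$, where
\[
\epsilon(D)=\max_j\tE_{0,j}[f(\xi_1)/f(\xi_0);S_1>D]\longrightarrow0\qquad(D\to\infty).
\]
Fix $D$ with $\epsilon(D)<e^{\lambda(0)}-1$. Then $\Gamma_n$ is bounded uniformly in $n$ and $x\le0$, and hence so is $\tE_{x,i}f(\xi_{\tau\wedge n})$. Fatou's lemma concludes the proof.
\end{proof}

By (ii) and convexity, $H$ is non-decreasing and satisfies
\begin{equation}\label{Hprop}
c\le H(x)\le C(1+x),\qquad H(2x)\le CH(x),\qquad x\ge0.
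\end{equation}

\section{Existence of travelling waves}\label{sec:exist}
The next two propositions prove Theorem~\ref{thm:TW}(i).

\subsection{Speeds below $\rho^*$}
\begin{proposition}
There is no front with speed $\rho<\rho^*$.
\end{proposition}
\begin{proof}
Here $\Lambda>0$ on $[0,\infty)$ and $\Lambda(\alpha)\to\infty$ as $\alpha\to\infty$. Let $M^b$ be defined like $M_1$, but on the event that $\#\cN_1\le b$ and all displacements at time $1$ are at most $b$ in absolute value. For large $b$, the matrix $\big(\int e^{-\alpha y}M^b((0,i),\dd y\times\{j\})\big)_{i,j}$ has positive entries. The logarithm $\psi_b(\alpha)$ of its PF eigenvalue is convex and analytic in $\alpha$. It increases to $\Lambda(\alpha)$ as $b\to\infty$, also when $\Lambda(\alpha)=\infty$.

Fix $\alpha_1$ with $\Lambda(\alpha_1)>\Lambda(0)$. By compactness, there is $b$ such that $\psi=\psi_b$ is positive on $[0,\alpha_1]$ and $\psi(\alpha_1)>\Lambda(0)\ge\psi(0)$. So $\psi$ tends to infinity and has a positive minimum $3\varepsilon$ on $[0,\infty)$. Choose $\alpha\ge0$, equal to or slightly larger than the largest minimizer, such that $\delta=\psi'(\alpha)>0$ and $\alpha\delta<\varepsilon$.

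Let $g(x,i)=v_ie^{-\alpha x}$, where $v$ is the right PF eigenvector at $\alpha$. Consider the chain $(S'_n,\Theta'_n)$ with kernel $e^{-\psi(\alpha)}M^b(\bx,\dd\bx')g(\bx')/g(\bx)$. Its steps are bounded by $b$, and $S'_n/n\to-\delta$ a.s.\ by the law of large numbers for MAPs \cite[Section~XI.2]{Asm}.

Suppose that $w$ is a front. Since $S_n'\to-\infty$, particles reach any left half-line with positive probability, from any starting point. So $w=T_nw$ implies $w>0$ everywhere. Choose $A$ with $(1-\max_jw(A-b,j))^b\ge e^{-\varepsilon}$. By \eqref{tele}, $w\ge e^{-\varepsilon}M^bw$ on $[A,\infty)\times\cI$. Therefore $e^{n(\psi(\alpha)-\varepsilon)}(w/g)(S'_n,\Theta'_n)$, stopped at $\tau=\inf\{n:S_n'<A\}$, is a supermartingale. Since $S_\tau'\in[A-b,A)$, we obtain
\[
1\ge w(x,1)\ge ce^{-\alpha x}\,\EE\big[e^{(\psi(\alpha)-\varepsilon)\tau}\mid S_0'=x,\ \Theta'_0=1\big],\qquad x\ge A.
\]
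As $x\to\infty$, $\tau/x\to1/\delta$ in probability. Since $\psi(\alpha)-\varepsilon-\alpha\delta\ge\varepsilon$, the right side tends to infinity, a contradiction.
\end{proof}

\subsection{Speeds at least $\rho^*$}
\begin{proposition}\label{prop:exist}
For each $\rho\ge\rho^*$ there is a front $w_0$. If $\rho$ is proper, it can be chosen so that $w_0<1$ everywhere and $e^{\theta x}w_0(x,i)$ is non-decreasing in $x$. In particular, it is then continuous.
\end{proposition}
\begin{proof}
\emph{Step 1: truncated models.} Keep only the first $n$ children at each replacement, and use the speed $\rho_n=\rho+1/n$. In this step, all notation refers to this model, which satisfies (A) for large $n$.

Since $\rho_n>\rho^*$ and truncation decreases $\lambda$, the function $\Lambda$ takes a negative value. Let $\theta_n$ be its smallest positive root. By convexity, there is $\eta\in(1,2]$ such that $\theta'=\eta\theta_n$ satisfies $\Lambda(\theta')<0$. Write $\se=\se_{\theta_n}$, and let $W(t)=\sum_u\se(\xi_u(t))$ be the additive martingale.

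The function $y_t=T_t(1-e^{-\se})=1-\bE_\cdot\, e^{-W(t)}$ is at most $\min(1,\se)$. Thus $y_t^2\le\se^\eta\le C\se_{\theta'}$. Using \eqref{elem} and $N\le n$, we get $R(y_t)\le C\se_{\theta'}$. Also $y_0\ge\se-C\se_{\theta'}$. So \eqref{duhamel} gives
\[
y_t\ge\se-C\se_{\theta'}\Big(1+\int_0^\infty e^{s\Lambda(\theta')}\dd s\Big),\qquad t\ge0.
\]
The right side is positive for large $x$. Hence the non-increasing fixed point
\[
w_n(x,i)=\lim_{t\to\infty}y_t(x,i)=1-\bE_{0,i}\exp(-e^{-\theta_nx}W(\infty))
\]
is not zero. It vanishes at $+\infty$, so it is a front of the truncated model. By concavity of $z\mapsto1-e^{-z}$ and by Jensen's inequality,
\begin{equation}\label{shape}
e^{\theta_nx}w_n(x,i)\text{ is non-decreasing},\qquad1-w_n(x-y,i)\ge(1-w_n(x,i))^{\exp(\theta_ny)}\quad(y\ge0).
\end{equation}

\emph{Step 2: passage to the limit.} The survival probabilities of the truncated models increase with $n$ and are at most $p$. So there is $\delta\in(0,p_1)$ such that, after translations, $w_n(0,1)=\delta$ for all large $n$. By Helly's theorem, a subsequence converges pointwise to a non-increasing function $w$.

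Fix $t$, and couple the truncated systems with the original one. Almost surely they coincide up to time $t$ for all large $n$. The measures $M_t((0,i),\cdot)$ have countably many atoms, and $w$ has countably many discontinuities. Hence, for $x$ outside a countable set, $\bP_{0,i}$-a.s.\ all the points $(x+S_u(t),J_u(t))$ are continuity points of $w$. For such $x$, dominated convergence gives $w(x,i)=T_tw(x,i)$.

Let $w_0$ be the right-continuous version of $w$. Then $w_0=T_tw_0$ outside a countable set. Both sides are right-continuous, so the equality holds everywhere. Since $w_0(-1,1)\ge\delta\ge w_0(0,1)$, Lemma~\ref{lem:const} shows that $w_0$ is a front.

If $\rho$ is proper, then $\theta_n<\theta$. The truncated functions $\Lambda$ converge to the original one uniformly on $[0,\theta]$, and the latter is positive on $[0,\theta)$. So $\theta_n\to\theta$, and \eqref{shape} passes to the limit. Its second part gives $w_0<1$, because $w_0(+\infty,i)=0$.
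\end{proof}

\section{Uniqueness of travelling waves}\label{sec:unique}
From now on $\rho$ is proper. Shifting all particles of type $i$ by $-\gamma_i$ gives another model of the same class, with the same function $\lambda$. In this section we may therefore assume that all offsets are zero, so that displacements in the moving frame belong to $G$.

\subsection{Slow variation}
Let $w$ be any front, and write $L=w/\se_\theta$.

\begin{lemma}\label{lem:rough}
The function $L$ is positive, and $L(\xi_n)$ is a $\tP_\bx$-submartingale. Moreover,
\begin{equation}\label{QM}
cL(x,i)\le L(x+y,j)\le Ce^{\theta y}L(x,i),\qquad x\in\RR,\ y\ge0,\ i,j\in\cI.
\end{equation}
\end{lemma}
\begin{proof}
The submartingale property follows from $w=T_1w\le M_1w$. Since $w$ is non-increasing, $L(x+y,j)\le e^{\theta y}L(x,j)$ for $y\ge0$. Since $w\le1$, we have $L(\xi_{n\wedge\tau_z})\le Ce^{\theta S_{\tau_z}}$. Put $L^*=\max_jL(\cdot,j)$. Optional stopping and Lemma~\ref{lem:spine}(iii) give
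\[
L(x,i)\le\tE_{x,i}L(\xi_{\tau_z})\le CL^*(z),\qquad x\le z.
\]
In particular $L^*>0$ everywhere.

Choose $D\ge0$ such that, for all $i,j$, with positive $\bP_{0,i}$-probability some particle of type $j$ has $S_u(1)\le D$. Then $w=T_1w$ gives $w(x,i)\ge cw(x+D,j)$. Hence $L(x,i)\ge cL^*(x+D)\ge cL^*(x)$. These inequalities imply \eqref{QM}.
\end{proof}

\begin{lemma}\label{lem:slow}
As $x\to\infty$, $L(x+y,j)/L(x,i)\to1$ uniformly for $y$ in bounded subsets of $G$. For $w=w_0$, this holds uniformly on bounded subsets of $\RR$.
\end{lemma}
\begin{proof}
Let $x_n\to\infty$ and $h_n(y,j)=L(x_n+y,j)/L(x_n,1)$. The functions $e^{-\theta y}h_n(y,j)$ are non-increasing and at most $C(1+e^{-\theta y})$. So a subsequence of $h_n$ converges pointwise to a function $h$ that satisfies \eqref{QM} and $h(0,1)=1$. It suffices to prove that $h=1$ on $G\times\cI$, and on $\RR\times\cI$ if $w=w_0$. Local uniformity then follows from monotonicity, or from discreteness of $G$.

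\emph{The function $h$ is harmonic.} Fix $t>0$ and put $\Sigma_n=\sum_{u\in\cN_t}w(x_n+S_u(t),J_u(t))$. Then $\Sigma_n\to0$ a.s., and $\Sigma_n/w(x_n,1)$ is bounded by the integrable variable $C\sum_u(1+e^{-\theta S_u(t)})$. By \eqref{elem},
\[
0\le(M_tw-w)(x_n+y,j)\le\bE_{y,j}[\Sigma_n\min(1,\Sigma_n)]=o(w(x_n,1)).
\]
Dividing by $w(x_n,1)$ and using dominated convergence, we get $P_th=h$.

\emph{The function $h$ is bounded.} For $z\ge0$, Fatou's lemma and \eqref{QM} give $1\ge\tE h(\xi_{\tau_z})\ge ch(z,j)$. For $z\le0$, use \eqref{QM} directly.

\emph{The function $h$ is constant on $G\times\cI$.} This is the Choquet--Deny argument. Run the chain with kernel $P_t$ from $(x,1)$ and observe it at its visits to type $1$. This gives a random walk along which $h(\cdot,1)$ is a bounded martingale. The limit is deterministic by the Hewitt--Savage law, so the martingale is constant. Therefore, for every $x$ and $t$,
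\[
h(x+y,1)=h(x,1)\quad\text{for }P_t((0,1),\cdot\times\{1\})\text{-almost every }y.
\]
If $G=a\mathbb Z$, these measures are atomic and their atoms generate $G$, so $h(\cdot,1)$ is $a$-periodic. If $G=\RR$, apply the identity to all rational $x$. It shows that almost every $y$ is a period of the right-continuous version of $h(\cdot,1)$. That version has a dense group of periods, so it is constant. Since $e^{-\theta x}h(x,1)$ is monotone, $h(\cdot,1)$ is constant too.

In both cases, stopping at the first visit to type $1$ gives $h(x,j)=h(x,1)$. Finally, if $w=w_0$, then $h(\cdot,1)$ is non-decreasing as well as periodic, so it is constant on $\RR$.
\end{proof}

Lemma~\ref{lem:slow} and \eqref{QM} imply that, for all $\varepsilon>0$ and $x_0\in\RR$,
\begin{equation}\label{potter}
L(x+y,j)\le C_{\varepsilon,x_0}\,e^{\varepsilon y}L(x,i),\qquad x\ge x_0,\ y\ge0.
\end{equation}
We put $\Phi_\rho=1-w_0$. Lemma~\ref{lem:slow} then proves Theorem~\ref{thm:tail}(i).

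\subsection{A comparison principle at infinity}
The next result says that if one front exceeds another along a single sequence tending to infinity, by a fixed factor, then it dominates everywhere. No information on the growth of $L$ beyond \eqref{potter} is needed.

\begin{proposition}\label{prop:compare}
Let $w$ and $w'$ be fronts with $\limsup_{x\to\infty,\,x\in G}w'(x,1)/w(x,1)>1$. Then $w'\ge w$ on $G\times\cI$.
\end{proposition}
\begin{proof}
\emph{Step 1: a chain attached to $w$.} Define
\[
Kf(\bx)=\bE_\bx\sum_{u\in\cN_1}f(\xi_u(1))\prod_{v<u}(1-w(\xi_v(1))).
\]
By \eqref{tele}, $Kw=w$. So $Q(\bx,\dd\bx')=K(\bx,\dd\bx')w(\bx')/w(\bx)$ is a Markov kernel. Write $\mathbf Q_\bx$ for the law of the corresponding chain, again denoted by $\xi_n=(S_n,\Theta_n)$.

Let $m=\min(w,w')$. Since $m\le w$, \eqref{tele} gives $Km\le T_1m$. Since $T_1$ preserves order, $T_1m\le m$. Hence $v=\min(w'/w,1)$ satisfies
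\begin{equation}\label{super}
Qv\le v.
\end{equation}

\emph{Step 2: overshoots are tight.} Since $K\le M_1$, every event $E$ determined by the first $n$ steps satisfies $\mathbf Q_\bx(E)\le\tE_\bx[L(\xi_n);E]/L(\bx)$. Thus
\[
\mathbf Q_\bx(\tau_z>n)\le Ce^{\theta z}\,\tP_\bx(\tau_z>n)/L(\bx)\longrightarrow0.
\]
Fix $\bx=(x,i)\in G\times\cI$. For $x'\ge x$, the same domination, \eqref{potter} with $\varepsilon=\theta/2$, and Lemma~\ref{lem:spine}(iii) give
\begin{equation}\label{ladder}
\mathbf Q_{x',j}(S_{\tau_{x'+1}}-x'>y)\le C_x\,\tE_{0,j}\big[e^{\theta S_{\tau_1}/2};S_{\tau_1}>y\big]\le C_xe^{-\theta y/2}.
\end{equation}
Let $\sigma_0=0$ and $\sigma_{k+1}=\inf\{n>\sigma_k:S_n\ge S_{\sigma_k}+1\}$. For $z>x$, let $\sigma(z)$ be the first $\sigma_k$ with $S_{\sigma_k}\ge z$. Each interval $[z-l-1,z-l)$ contains at most one of the points $S_{\sigma_k}$. Decomposing according to the last such point below $z$ and using \eqref{ladder}, we find
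\begin{equation}\label{tight}
\mathbf Q_\bx(S_{\sigma(z)}>z+D)\le C_x\sum_{l\ge0}e^{-\theta(l+D)/2}\le C_xe^{-\theta D/2},
\end{equation}
uniformly in $z>x$.

\emph{Step 3: conclusion.} Fix $D$. By the hypothesis and Lemma~\ref{lem:slow}, applied to both fronts, there is $z>x$ such that $v=1$ on $([z,z+D]\cap G)\times\cI$. The chain stays in $G\times\cI$. So \eqref{super}, optional stopping and \eqref{tight} give $v(\bx)\ge1-C_xe^{-\theta D/2}$. Now let $D\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:TW}(iii)}
Let $w$ be a front, and put $w^c=w_0(\cdot+c,\cdot)$. By Lemma~\ref{lem:slow}, $w^c/w_0\to e^{-\theta c}$ at $+\infty$. Let $b_-\le b_+$ be the lower and upper limits of $w(x,1)/w_0(x,1)$ as $x\to\infty$ in $G$. By Proposition~\ref{prop:compare}, on $G\times\cI$,
\[
w\ge w^c\quad\text{if }e^{-\theta c}<b_+,\qquad w\le w^c\quad\text{if }e^{-\theta c}>b_-.
\]
If $b_+=\infty$, letting $c\to-\infty$ gives $w\ge p$. If $b_-=0$, letting $c\to\infty$ gives $w=0$. Both are impossible.

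The first inequality now shows that $b_-\ge e^{-\theta c}$ whenever $e^{-\theta c}<b_+$. So $b_-=b_+=e^{-\theta c}$ for some $c$, and $w^{c+\varepsilon}\le w\le w^{c-\varepsilon}$ for every $\varepsilon>0$. By continuity of $w_0$, we conclude that $w=w^c$ on $G\times\cI$. This settles the case $G=\RR$.

If $G=a\mathbb Z$, apply this conclusion to each translate $w(x+\cdot,\cdot)$. We get $w(x,i)=w_0(x+c(x),i)$, where
\[
e^{-\theta(x+c(x))}=\lim_{n\to\infty}\frac{w(x+na,1)}{w_0(na,1)}.
\]
This formula shows that $c$ is $a$-periodic and that $x+c(x)$ is non-decreasing. Conversely, for any such $c$, all particles have the same value $c(S_u(t))=c(x)$ under $\bP_{x,i}$. So $w_0(x+c(x),i)$ is a front. Restoring the offsets gives the statement.\qed

\subsection{Proof of Theorem \ref{thm:TW}(ii)}
Let $\underline S(t)=\min_{u\in\cN_t}S_u(t)$, with $\min\emptyset=\infty$. We first prove that
\begin{equation}\label{min}
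\underline S(t)\to\infty\quad\text{a.s.}
\end{equation}
The martingale $W(t)=\sum_u\se_\theta(\xi_u(t))$ is non-negative and c\`adl\`ag. Hence $\sup_tW(t)<\infty$ and $\inf_t\underline S(t)>-\infty$ a.s. Put $\pi(\bx)=\bP_\bx(\liminf_t\underline S(t)\le0)$. This function is non-increasing, and the maximal inequality gives $\pi\le C\se_\theta$. With $(\mathcal F_t)$ the natural filtration, the branching property gives
\begin{equation}\label{levy}
\bP_\bx\Big(\liminf_t\underline S(t)>0\,\Big|\,\mathcal F_s\Big)=\prod_{u\in\cN_s}(1-\pi(\xi_u(s))).
\end{equation}
So $\pi$ is a fixed point, and by Lemma~\ref{lem:const} it is either $0$ or a front. By part (iii) and $w_0<1$, we have $\pi<1$ everywhere. It follows that $-\log(1-\pi)\le C_b\se_\theta$ on $[-b,\infty)\times\cI$, for each $b$. The product in \eqref{levy} is thus a.s.\ bounded away from $0$. By L\'evy's zero--one law it converges to the indicator of $\{\liminf_t\underline S(t)>0\}$. So $\pi\equiv0$, and \eqref{min} follows by translation.

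Under $\bP_{0,i}$, $\Pi_t(x)=\prod_u\Phi_\rho(x+S_u(t),J_u(t))$ is a bounded c\`adl\`ag martingale. Put $\cW=-\log\Pi_\infty(0)\in[0,\infty]$. By \eqref{min} and Lemma~\ref{lem:slow},
\[
-\log\Pi_t(x)=(1+o(1))\,e^{-\theta x}\sum_{u\in\cN_t}w_0(\xi_u(t))\quad\text{a.s.}
\]
Taking $x=0$ shows that the sum tends to $\cW$. Then $\Pi_\infty(x)=\exp(-e^{-\theta x}\cW)$, and taking expectations gives the representation of $\Phi_\rho$. Letting $x\to\pm\infty$, we find $\cW<\infty$ a.s.\ and $\bP_{0,i}(\cW>0)=p_i$. Since $\cW=0$ outside $\mathscr S$, the proof is complete.\qed

\section{The tail of the wave and the derivative martingale}\label{sec:tail}
We return to the original coordinates. Let $w=w_0$, $L=w/\se_\theta$, $\ell=L(\cdot,1)$ and $R=R(w)$. By \eqref{QM}, $L(x,i)\asymp\ell(x)$. By \eqref{potter} and $w\le1$, for every $\varepsilon\in(0,\theta]$,
\begin{equation}\label{global}
\ell(x)\le C_\varepsilon e^{\varepsilon x},\qquad w(x,i)\le C_\varepsilon e^{-(\theta-\varepsilon)x},\qquad x\in\RR.
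\end{equation}
Define the non-increasing function
\[
I(s)=1+\sum_i\int_0^\infty e^{(\theta-s)x}R(x,i)\,\dd x,\qquad0\le s\le\theta/2.
\]
By monotone convergence, $I(s)\uparrow I(0)\in[1,\infty]$ as $s\downarrow0$. We show first that $I(0)$ determines the size of $\ell/H$, and then that its finiteness is governed by (M).

\subsection{Two-sided estimates}
By \eqref{duhamel}, $M_1w=w+\int_0^1M_tR\,\dd t$. Multiply this identity by $Y_i(\alpha)e^{\alpha x}$, with $0<\alpha<\theta$, then integrate in $x$ and sum over $i$. Under this operation $M_t$ becomes multiplication by $e^{t\Lambda(\alpha)}$, and the integrals of $w$ are finite by \eqref{global}. With $\alpha=\theta-s$, we obtain
\begin{equation}\label{laplace}
\Omega(s)\sum_iY_i(\theta-s)V_i(\theta)\int_\RR e^{-sx}L(x,i)\,\dd x=\sum_iY_i(\theta-s)\int_\RR e^{(\theta-s)x}R(x,i)\,\dd x.
\end{equation}
The function $R$ is bounded, and by \eqref{laplace} it is not almost everywhere zero. Therefore
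\begin{equation}\label{Is}
\Omega(s)\int_\RR e^{-sx}\ell(x)\,\dd x\asymp I(s)<\infty,\qquad0<s\le\theta/2.
\end{equation}

\begin{lemma}\label{lem:upper}
For $x\ge0$ and $0<s\le\theta/2$, we have $e^{-sx}\ell(x)\le CI(s)H(x)$.
\end{lemma}
\begin{proof}
By \eqref{QM}, $\int_x^\infty e^{-sy}\ell(y)\dd y\ge ce^{-sx}\ell(x)/s$. So \eqref{Is} gives $e^{-sx}\ell(x)\le CI(s)H(1/s)$. This proves the claim for $x\ge1/s$. For $2/\theta\le x<1/s$, use the same bound with $1/x$ in place of $s$, together with $I(1/x)\le I(s)$. On $[0,2/\theta]$ the function $\ell$ is bounded.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\liminf_{z\to\infty}\ell(z)/H(z)\ge cI(0)$, also when $I(0)=\infty$.
\end{lemma}
\begin{proof}
Stop the submartingale $L(\xi_n)$ at time $\nu$. This is justified by \eqref{global} and Lemma~\ref{lem:spine}(i), and it gives
\[
0\le g(x):=\tE\,\ell(x+\Delta)-\ell(x)\le Ce^{\varepsilon_0x}.
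\]
For small $s>0$, Lemma~\ref{lem:spine}(ii) and \eqref{Is} show that
\[
\int e^{-sx}g(x)\dd x=F(s)\int e^{-sx}\ell(x)\dd x\asymp I(s).
\]
Letting $s\downarrow0$, we get $\int g\ge cI(0)$.

Let $z$ be large and $s=1/z$. We test $g$ against $\zeta(x)=(e^{-sx}-e^{-1})^+$, which vanishes for $x\ge z$. Put $\eta(x)=\tE\zeta(x-\Delta)-\zeta(x)$. Since $F(s)\ge0$, Jensen's inequality gives $\eta\ge0$. By Fubini's theorem,
\[
\int\zeta g=\int\ell\eta,\qquad\int e^{2sx}\eta(x)\dd x=F(2s)\int e^{2sx}\zeta(x)\dd x\le\frac{eF(2s)}{s}.
\]
For $x\le z$ we have $\ell(x)\le C\ell(z)e^{2sx}$. This follows from \eqref{QM} if $x\ge0$, and from $\ell(x)\le Ce^{\theta x}$ and $\ell(z)\ge c$ if $x<0$. Hence
\[
\int_{-\infty}^z\ell\eta\le C\ell(z)F(2s)/s.
\]
For $x>z$ we have $\eta(x)\le\tE[s\Delta e^{s\Delta};\Delta>x-z]$. So \eqref{potter} with $\varepsilon=\varepsilon_0/4$ gives, when $s\le\varepsilon_0/4$,
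\[
\int_z^\infty\ell\eta\le C\ell(z)\,s\,\tE\big[(\Delta^+)^2e^{\varepsilon_0\Delta^+/2}\big]\le C\ell(z)\,s.
\]
By Lemma~\ref{lem:spine}(ii), both $F(2s)/s$ and $s$ are at most $C\Omega(s)/s=C/H(z)$. Thus $\int\zeta g\le C\ell(z)/H(z)$. As $z\to\infty$, $\zeta\to1-e^{-1}$ pointwise, and Fatou's lemma completes the proof.
\end{proof}

\subsection{The integral test}
\begin{lemma}\label{lem:test}
Condition \textup{(M)} implies $I(0)<\infty$. Under \textup{(B)} the converse holds.
\end{lemma}
\begin{proof}
Write $\Sigma_x=\ind{N\ge2}\sum_kw(x+z_k,j_k)$. The expression inside the expectation defining $R$ vanishes when $N\le1$. So \eqref{elem} gives
\begin{equation}\label{Rbounds}
r_i\EE_i(\Sigma_x-1)^+\le R(x,i)\le r_i\EE_i[\Sigma_x\min(1,\Sigma_x)].
\end{equation}

\emph{Sufficiency.} Put $\Xi'=\Xi(\theta/2)$, which is integrable. By \eqref{global}, $\Sigma_x\le Ce^{-\theta x/2}\Xi'$. Fix $A>0$. To estimate $\int_A^\infty e^{(\theta-s)x}R(x,i)\dd x$, expand the first factor $\Sigma_x$ in the upper bound of \eqref{Rbounds}, and divide the children into three classes.
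\begin{itemize}
\item If $z_k>x$, then $w(x+z_k,j_k)\le Ce^{-3\theta x/2}$ by \eqref{global}. These children contribute at most $C\,\EE_iN$.
\item If $z_k>1/s$, substitute $y=x+z_k$ and use \eqref{Is}. These children contribute at most $Ce^{-\theta/(2s)}\,\EE_i[N]\,I(s)/\Omega(s)$. This is $o(1)I(s)$ as $s\downarrow0$, because $\Omega(s)\ge cs^2$.
\item If $z_k\le\min(x,1/s)$, then \eqref{QM}, Lemma~\ref{lem:upper} and \eqref{Hprop} give
\[
e^{(\theta-s)x}w(x+z_k,j_k)\le Ce^{-\theta z_k}e^{-sx}\ell(x+z_k^+)\le Ce^{-\theta z_k}I(s)H(x).
\]
\end{itemize}
Altogether,
\begin{equation}\label{absorb}
I(s)\le C_A+I(s)\Big(o(1)+C\sum_i\int_A^\infty H(x)\,\EE_i\big[\Xi\min(1,e^{-\theta x/2}\Xi')\big]\dd x\Big),
\end{equation}
where $C$ does not depend on $A$ or $s$.

Put $\widehat H(x)=xH(x)$. By \eqref{Hprop}, the last integral, taken over $(0,\infty)$, is at most $C\EE_i[\Xi\,\widehat H(1+\log^+\Xi')]$. On $\{\Xi'\le\Xi^2\}$, the variable in this expectation is at most $C\Xi(1+\widehat H(\log^+\Xi))$. On the complement it is at most $\sqrt{\Xi'}\,\widehat H(1+\log^+\Xi')\le C(1+\Xi')$. So the integral converges under (M). For large $A$ and small $s$, the bracket in \eqref{absorb} is then at most $1/2$. Since $I(s)<\infty$, we get $I(s)\le2C_A$, and hence $I(0)<\infty$.

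\emph{Necessity.} Assume (B) and $I(0)<\infty$. Let $x$ be large. By \eqref{QM}, Lemma~\ref{lem:lower} and \eqref{Hprop}, we have $L(x+z,j)\ge cH(x)$ for all $z\ge-x/2$. The children with $z_k<-x/2$ contribute at most $e^{-\delta x/2}\Xi(\theta+\delta)$ to $\Xi$. Therefore
\[
\Sigma_x\ge ce^{-\theta x}H(x)\big(\Xi-e^{-\delta x/2}\Xi(\theta+\delta)\big).
\]
Since $H\ge c$, the lower bound in \eqref{Rbounds} gives
\[
e^{\theta x}R(x,i)\ge cH(x)\big(\EE_i(\Xi-Ce^{\theta x})^+-Ce^{-\delta x/2}\big).
\]
It follows that $\EE_i\int_0^\infty H(x)(\Xi-Ce^{\theta x})^+\dd x<\infty$. For $x\le\theta^{-1}\log(\Xi/2C)$, the integrand is at least $H(x)\Xi/2$. So by \eqref{Hprop}, the integral is at least $c\,\Xi\,\widehat H(\log\Xi)$ when $\Xi$ is large. This proves (M).
\end{proof}

\subsection{Proofs of Theorem \ref{thm:tail} and Corollary \ref{cor}}
\begin{proof}[Proof of Theorem \ref{thm:tail}]
Part (i) was proved in Lemma~\ref{lem:slow}. If (M) fails and (B) holds, then $I(0)=\infty$ by Lemma~\ref{lem:test}, and Lemma~\ref{lem:lower} gives (iii).

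If (M) holds, then $I(0)<\infty$. Lemma~\ref{lem:lower}, and Lemma~\ref{lem:upper} with $s\downarrow0$, give $\ell\asymp H$ at infinity. Moreover, the right side of \eqref{laplace} converges to some $b\in(0,\infty)$ as $s\downarrow0$. By part (i) and $\sum_iY_i(\theta)V_i(\theta)=1$, this yields
\[
\int_0^\infty e^{-sx}\ell(x)\,\dd x\sim\frac{b}{\Omega(s)},\qquad s\downarrow0.
\]
Suppose that $\Omega$ is regularly varying with index $\kappa$. Convexity forces $\kappa\ge1$, and $\ell$ is non-decreasing by Proposition~\ref{prop:exist}. Karamata's Tauberian theorem for monotone densities \cite[Section~XIII.5, Theorem~4]{Feller} then gives
\[
\ell(x)\sim\frac{b}{\Gamma(\kappa)\,x\,\Omega(1/x)}=\frac{b}{\Gamma(\kappa)}H(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The sum in (i) equals
\[
\sum_{u\in\cN_t}w_0(\xi_u(t))\,\frac{H(S_u(t))}{L(\xi_u(t))}.
\]
By \eqref{min} and Theorem~\ref{thm:tail}, the ratios converge uniformly in $u$. Their limit is a positive constant under (M), and is $0$ otherwise. Since $\sum_uw_0(\xi_u(t))\to\cW<\infty$, part (i) follows.

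In (ii), condition (B) holds, and $\lambda$ is analytic near $\theta$ with $\lambda'(\theta)=\rho^*$. Lemma~\ref{lem:spine}(ii) forces $\lambda''(\theta)>0$. Hence $\Omega(s)\sim\lambda''(\theta)s^2/2$ and $H(x)\sim2x/\lambda''(\theta)$. So (M) is the condition $\EE_j[\Xi(\log^+\Xi)^2]<\infty$ for all $j$. By \eqref{min}, $Z(t)$ equals $\lambda''(\theta)/2+o(1)$ times the sum in (i). The claim now follows from (i) and Theorem~\ref{thm:TW}(ii).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Aid} E. A\"id\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41, 2013.
\bibitem{ABM} G. Alsmeyer, J. D. Biggins and M. Meiners. The functional equation of the smoothing transform. \emph{Ann. Probab.} 40, 2012.
\bibitem{AM} G. Alsmeyer and B. Mallein. A simple method to find all solutions to the functional equation of the smoothing transform. arXiv:1907.04111.
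\bibitem{Asm} S. Asmussen. \emph{Applied Probability and Queues}, 2nd ed. Springer, 2003.
\bibitem{BK97} J. D. Biggins and A. E. Kyprianou. Seneta--Heyde norming in the branching random walk. \emph{Ann. Probab.} 25, 1997.
\bibitem{BK05} J. D. Biggins and A. E. Kyprianou. Fixed points of the smoothing transform: the boundary case. \emph{Electron. J. Probab.} 10, 2005.
\bibitem{BM} P. Boutaud and P. Maillard. Seneta--Heyde norming for branching random walks with $\alpha$-stable spine. arXiv:2004.03393.
\bibitem{CC} J. Carr and A. Chmaj. Uniqueness of travelling waves for nonlocal monostable equations. \emph{Proc. Amer. Math. Soc.} 132, 2004.
\bibitem{Chen} X. Chen. A necessary and sufficient condition for the non-trivial limit of the derivative martingale in a branching random walk. \emph{Adv. Appl. Probab.} 47, 2015.
\bibitem{CDM} J. Coville, J. D\'avila and S. Mart\'inez. Nonlocal anisotropic dispersal with monostable nonlinearity. \emph{J. Differential Equations} 244, 2008.
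\bibitem{DL} R. Durrett and T. M. Liggett. Fixed points of the smoothing transformation. \emph{Z. Wahrsch. Verw. Gebiete} 64, 1983.
\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd ed. Wiley, 1971.
\bibitem{GMX} I. Grama, S. Mentemeier and H. Xiao. Spinal decomposition, martingale convergence and the Seneta--Heyde scaling for matrix branching random walks. arXiv:2507.09737.
\bibitem{Harris} T. E. Harris. \emph{The Theory of Branching Processes}. Springer, 1963.
\bibitem{Kingman} J. F. C. Kingman. A convexity property of positive matrices. \emph{Quart. J. Math.} 12, 1961.
\bibitem{KM} K. Kolesko and S. Mentemeier. Fixed points of the multivariate smoothing transform: the critical case. arXiv:1409.7220.
\bibitem{KS} A. E. Kyprianou and A. Rahimzadeh Sani. Martingale convergence and the functional equation in the multi-type branching random walk. \emph{Bernoulli} 7, 2001.
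\bibitem{LRSY} Y. Liang, Y.-X. Ren, Q. Shi and F. Yang. From multitype branching Brownian motions to branching Markov additive processes. arXiv:2512.21159.
\bibitem{Liu} Q. Liu. Fixed points of a generalized smoothing transformation and applications to the branching random walk. \emph{Adv. Appl. Probab.} 30, 1998.
\bibitem{MS} B. Mallein and Q. Shi. A necessary and sufficient condition for the convergence of the derivative martingale in a branching L\'evy process. \emph{Bernoulli} 29, 2023.
\bibitem{Men} S. Mentemeier. The fixed points of the multivariate smoothing transform. arXiv:1309.0733.
\bibitem{RY} Y.-X. Ren and T. Yang. Multitype branching Brownian motion and traveling waves. \emph{Adv. Appl. Probab.} 46, 2014.
\bibitem{Yag} H. Yagisita. Existence and nonexistence of traveling waves for a nonlocal monostable equation. arXiv:0810.3317.
\bibitem{YR} T. Yang and Y.-X. Ren. Limit theorem for derivative martingale at criticality w.r.t.\ branching Brownian motion. \emph{Statist. Probab. Lett.} 81, 2011.
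\end{thebibliography}

\end{document}
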